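\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\HF{\mathrm{HF}}
\def\SF{\mathrm{SF}}
\def\pa{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{fact*}{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Complete vector fields on surfaces with a $\C^+$-action]{Complete algebraic vector fields on affine surfaces with an additive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the complete algebraic vector fields on every normal affine surface with a nontrivial algebraic $\C^+$-action. This covers all Gizatullin surfaces, smooth or singular, and extends Leuenberger's theorem on the smooth surfaces $xy=p(z)$. The main step shows that a $\C^*$-fibration with two sections at infinity is a monomial in coordinates produced by a finite mutation algorithm. For the Danielewski surfaces $h(x)y=p(z)$ we deduce an explicit list.
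\end{abstract}
\maketitle

\section{Introduction}
A vector field is complete if its flow exists for all complex times. The flow of a complete algebraic field is usually transcendental, and such fields have been listed on few affine surfaces. Anders\'en \cite{An} treated tori, Brunella \cite{Br} the plane, Kutzschebauch, Leuenberger and Liendo \cite{KLL} the cyclic quotients of the plane, and Leuenberger \cite{Le} the surfaces $xy=p(z)$ where $p$ has simple roots. Kaliman, Kutzschebauch and Leuenberger \cite{KKL} found the boundary graphs of the surfaces that are quasi-homogeneous under such flows, and suggested classifying the complete fields on them. We use the following result of theirs, which rests on work of Guillot and Rebelo \cite{GR}.

\begin{fact*}[\cite{KKL}]
Suppose that a normal affine surface $S$ carries two non-proportional complete algebraic vector fields. Then the flow of any complete algebraic vector field on $S$ permutes the fibers of some regular function $f:S\to\C$ whose general fiber is $\C$ or $\C^*$.
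\end{fact*}

Such an $f$ is called a $\C$- or $\C^*$-\emph{fibration}, and a scheme-theoretic fiber not isomorphic to the general one is \emph{degenerate}. We describe these fibrations, and the fields preserving them, on surfaces with a $\C^+$-action. The substantial case is that of a \emph{$\C$-fibered surface}, by which we mean a normal affine surface $S\not\cong\C^2$ with a surjective $\C$-fibration $S\to\C$. Actions whose quotient is not $\C$ are dealt with in Proposition \ref{otherbase}.

We need the following coordinates. A \emph{standard pair} $(x,z)$ consists of a $\C$-fibration $x$ and a function $z\in\C[S]$ that is a coordinate on the general fibers of $x$ and is not constant modulo $x-\lambda$ for any $\lambda\in\C$. Given $x$, such a $z$ exists and is unique up to $z\mapsto\mu z+r(x)$, with $\mu\in\C^*$ and $r\in\C[x]$. The pair is an \emph{initial chart} if $\{x=0\}$ is the only degenerate fiber.

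An initial chart starts a \emph{mutation sequence}. Given a member $(u,v)$, let $P\in\C[t]$ be the minimal polynomial of $v$ in $\C[S]/(u)$, and put
\[ v^+=P(v)/u. \]
If there is exactly one $\alpha\in\C$ such that $v^+$ takes finitely many values on $\{v=\alpha\}$, the next member is $(v-\alpha,v^+)$. Otherwise the sequence stops. We will see that it is well defined and finite. The \emph{distinguished charts} are the members of the mutation sequences, together with the pairs $(x,x^lz+Q(x))$, where $(x,z)$ is an initial chart and $Q$ is a polynomial of degree less than $l$.

Section 2 relates these charts to completions of $S$. Section 3 determines the $\C^*$-fibrations, and Section 4 specializes to Danielewski surfaces. The two theorems below are proved in Section 5.

\begin{maintheorem*}
A regular algebraic vector field $\nu$ on a $\C$-fibered surface $S$ is complete if and only if it has one of the following forms.

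(1) For a standard pair $(x,z)$,
\[\nu=(\alpha x+\beta)\pa_x+(A(x)z+B(x))\pa_z,\]
where $A,B\in\C[x]$ and $\alpha x+\beta$ vanishes on all degenerate fibers of $x$.

(2) For a distinguished chart $(u,v)$ and coprime integers $m\geq0$, $n\geq1$,
\[\nu=c\,v\pa_v+A(u^mv^n)(nu\pa_u-mv\pa_v),\qquad c\in\C,\ A\in\C[t].\]

(3) There are $f\in\C[S]$, $0\neq\Delta\in\C[t]$ and functions $a,b$ with $a^2-fb^2=1$ and $\C[S][1/\Delta(f)]=\C[f,1/\Delta(f),a,b]$, such that
\[\nu=c(2f\pa_f-b\pa_b)+A(f)(fb\pa_a+a\pa_b),\qquad c\in\C,\ A\in\C[t,1/\Delta],\]
and $\Delta(t)=t$ if $c\neq0$.

Data as in (3) exist exactly when $S$ has a completion with boundary chain $[[-2,n,-2]]$, $n\geq0$, or a standard completion whose graph is a fork (see Section 2.1). The functions $f$ are given in Proposition \ref{double}.
\end{maintheorem*}

Now let $S=\{h(x)y=p(z)\}$, with $h$ and $p$ monic of degrees $d\geq1$ and $k$. We assume that $p$ has at least two distinct roots and that $S$ is normal, that is, $h$ or $p$ has only simple roots. If $h$ has a single root, we take $h=x^d$ and put $\HF=x\pa_x-d\,y\pa_y$. Otherwise we put $\HF=0$. Let
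\[\SF^x=p'(z)\pa_y+h(x)\pa_z,\qquad \SF^y=p'(z)\pa_x+h'(x)y\pa_z.\]

\begin{theorem}\label{dan}
Up to automorphisms, the complete algebraic vector fields on this surface are exactly the following, where $c\in\C$ and $A,B\in\C[t]$.

(1) $c\,\HF+(A(x)z+B(x))\SF^x$.

(2) If $h=x^d$: the fields $nA(f)\HF+x^{-d}N\,\SF^x$, where
\[w=z+\rho(x),\qquad f=x^Mw^n,\qquad N(x,z)=cw-A(f)\big(Mw+nx\rho'(x)\big),\]
and $N(x,\zeta)\in x^d\C[x]$ for every root $\zeta$ of $p$. Here $\rho\in\C[x^{\pm1}]$ has pole order $l\geq0$ at $0$, and either $n\geq1$ and $M>nl$ are coprime, or $(M,n,l)=(0,1,0)$.

(3) If $(d,k)=(1,4)$: $A\big(x+y+\frac16p''(z)\big)\big(\SF^x-\SF^y-\frac16p'''(z)\HF\big)$.

(4) If $(d,k)=(2,2)$: $c\,\HF+A(y)\SF^y$.

For $d=1$ one may take $\rho\in\C[x^{-1}]$, and the condition in (2) becomes: $c=MA(0)$ if $l=0$; and $c=0$, $(M-nl)\operatorname{ord}_0A>l$ if $l\geq1$.
\end{theorem}

For $d=1$ and smooth $S$ this is the theorem of \cite{Le}, with its divisibility condition solved and with the fields $A(z)\HF$ added. (The fibration $z$ is found in \cite{Le}, but these fields are not listed there.) In general there can be infinitely many $\C$-fibrations up to automorphisms \cite{BD}, which is why the Main Theorem runs over all standard pairs.

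The division into two sections and one double-section, and the shape of the corresponding boundaries, come from \cite{KKL,Le}. The passage from fibrations to fields is Brunella's. Moving zeros along the boundary is the standard technique of \cite{FKZ1,FKZ2}. For Gizatullin surfaces with reduced degenerate fiber, Andrist \cite{A} used a chain of charts like ours, read off from equations of Dubouloz, to construct some fields of type (2). What we add is that such charts are available in general and that they account for \emph{all} fibrations with two sections.

\section{$\C$-fibered surfaces and their completions}
Unless stated otherwise, $S$ is $\C$-fibered. It is rational, and its units are constant.

\subsection{SNC-completions and dual graphs}
A \emph{completion} is a normal projective surface $X\supset S$, smooth along $D=X\setminus S$, such that $D$ has simple normal crossings. The dual graph $\Gamma_X$ is weighted by self-intersections, and $[[w_0,\dots,w_r]]$ denotes a chain. A vertex of degree at least $3$ is \emph{branching}. The \emph{branches} at $V$ are the components of $\Gamma_X\setminus V$. Strict transforms keep their names. An \emph{elementary transformation} at a $0$-curve blows up one of its points and contracts the curve. At a $0$-vertex of degree $2$ we blow up one of the two nodes, which moves a unit of weight from one neighbor to the other.

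We use the following standard facts \cite{Mi}. Fibers are taken on the minimal resolution of $X$.

\begin{proposition}\label{facts}
(a) A $0$-curve in $D$ is the polar divisor of a $\P^1$-fibration $X\to\P^1$, unique up to affine maps. So is $T_1+2E+T_2$ for a chain $T_1,E,T_2$ in $D$ of type $[[-2,-1,-2]]$.

(b) A reducible fiber of a $\P^1$-fibration contains a $(-1)$-curve, and its proper subsets are negative definite. A $(-1)$-curve meets at most two other components. If it has multiplicity one, then it meets only one, and the fiber contains a second $(-1)$-curve. A nonzero effective divisor supported in a fiber has arithmetic genus at most $0$.

(c) Consequently, a fiber is a $0$-curve if it contains no $(-1)$-curve of $D$ and its part in $S$ is reduced and irreducible.
\end{proposition}

Every $\C$-fibration $x$ extends to a \emph{standard completion}. Its boundary is a tree of rational curves, consisting of the fiber $C_0$ over $\infty$, a section $C_1$ with $C_0^2=C_1^2=0$, and curves of weight at most $-2$. By (c), the fibers containing the latter curves are exactly the degenerate ones. There is at least one, as $S\not\cong\C^2$. The graph is a \emph{fork} if it has exactly one branching vertex, this vertex has degree $3$, and two of its branches are single $(-2)$-curves.

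\begin{lemma}\label{pairs}
Every $\C$-fibration $x$ belongs to a standard pair $(x,z)$, which trivializes $x$ outside its degenerate fibers. The regular functions of degree at most one in $z$ form the module $\C[x]+\C[x]z$. In particular $z$ is unique up to $z\mapsto\mu z+r(x)$.
\end{lemma}
\begin{proof}
Choose $z\in\C[S]$ trivializing $x$ outside the degenerate fibers, and a nonzero regular field $\delta=g(x)\pa_z$. If $z\equiv\beta$ modulo $x-\lambda$, replace $z$ by $(z-\beta)/(x-\lambda)$. This lowers the degree of $\delta(z)\in\C[x]$, so we reach a standard pair. For any standard pair and any $a,b\in\C[x]$, regularity of $(az+b)/(x-\lambda)$ forces $a(\lambda)=b(\lambda)=0$. The other claims follow.
\end{proof}

Call a curve \emph{rigid} if it is a branching vertex in every completion. Call a branch \emph{minimal} if all its non-branching vertices have weight at most $-2$. The next lemma is a variant of the invariance of branching points in \cite{FKZ1}.

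\begin{lemma}\label{rigid}
Let $Y$ be a completion.

(1) A vertex $V$ is rigid if it has three branches each of which is minimal, or is not negative definite, or contains a rigid vertex.

(2) A rigid vertex has a branch that is not negative definite.

(3) If each of two rigid vertices lies in a branch at the other that is not negative definite, then a branching vertex lies strictly between them.
\end{lemma}
\begin{proof}
Let $X$ be another completion, and let $Z$ dominate $X$ and $Y$. The map $Z\to X$ successively contracts $(-1)$-vertices of degree at most $2$. For (1) it suffices to see that none of the three branches disappears while $V$ is present. This is clear for the last two kinds. For a minimal branch, consider the first of its curves from $Y$ to be contracted. At that moment the surface still dominates $Y$ near the branch. So in $Y$ this curve has degree at most $2$ and weight at least $-1$, a contradiction.

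Now take $X$ standard. At a branching vertex of $\Gamma_X$, the branches not containing $C_0$ are minimal and negative definite. Hence this vertex is rigid. Blowing up does not affect whether a branch is negative definite, and any new branch is negative definite. This gives (2). In (3), each of the two vertices lies in the branch of $\Gamma_X$ at the other that contains $C_0$. Their paths to $C_0$ therefore join at a branching vertex strictly between them. Being rigid, it is a branching vertex between them in $\Gamma_Y$ too.
\end{proof}

\subsection{Frames and mutations}
A \emph{frame} is a completion with boundary
\[L\ \text{---}\ C\ \text{---}\ C'\ \text{---}\ R,\]
where $C,C'$ are $0$-curves of degree at most $2$, and $L,R$ are connected or empty. Let $L_1\subset L$ and $R_1\subset R$ be the neighbors of $C$ and $C'$. Let $u,v$ have polar divisors $C,C'$, normalized by $u|_R=0$ and $v|_L=0$. We call $(u,v)$ the \emph{chart} of the frame, and we ignore constant factors in $u$ and $v$.

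The map $(u,v):X\to\P^1\times\P^1$ is a birational morphism and an isomorphism near $C\cup C'$. The curves $R_1,L_1$ are the strict transforms of the lines $u=0$, $v=0$. Since $S$ is affine, every contracted curve meets $L\cup R$. Hence
\begin{equation}\label{torus}
\C[S][1/uv]=\C[u^{\pm1},v^{\pm1}],\qquad\text{and}\quad \C[S][1/u]=\C[u^{\pm1},v]\ \text{ if }L=\emptyset.
\end{equation}
Also $L\cup R\neq\emptyset$, because $S\not\cong\C^2$. As $u,v$ are not units, $L$ and $R$ are proper parts of fibers, so their weights are negative. The frame is \emph{minimal} if these weights are all at most $-2$.

\begin{lemma}\label{mutation}
Let $X$ be a minimal frame with $R\neq\emptyset$ and $R_1^2=-k$. Let $X^+$ be obtained by $k$ elementary transformations at $C'$, so that $R_1^2=0$ and $C^2=-k$. Then the minimal polynomial $P$ of $v$ modulo $u$ has degree $k$. On $X^+$ the function $v^+=P(v)/u$ has polar divisor $R_1$ and vanishes on $L\cup C$. It takes finitely many values on $S\cap\{v=\alpha\}$ if and only if $\alpha$ is the value of $v$ on a neighbor of $R_1$ in $R$.
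\end{lemma}
\begin{proof}
Let $g$ have polar divisor $R_1$ on $X^+$ and vanish on $L\cup C$. On a general fiber of $v$ the divisors of $u$ and $g$ are opposite, so $ug=P(v)$ with $P$ rational. Since $v:S\to\C$ is onto, $P$ is a polynomial. Along the fiber $v=\infty$ of $X^+$ the function $u$ has a pole of order $k$ and $g$ has order $0$. Thus $\deg P=k$.

Each fiber $v=\beta$ has a unique component $G_\beta$ meeting the section $R_1$. It has multiplicity one, and it is the only component on which $g$ is nonconstant. So $g$ takes finitely many values on $S\cap\{v=\beta\}$ exactly when $G_\beta\subset D$.

It remains to show that $P$ is minimal. Otherwise $g/(v-\beta)\in\C[S]$ for some $\beta$. This function has simple poles along $R_1$ and $G_\beta$, so $G_\beta\subset R$. Let $Z$ be the part of its polar divisor in the branch at $R_1$ containing $G_\beta$. A polar divisor meets each of its components nonnegatively, so $0\leq Z\cdot(Z+R_1)=Z^2+1$. Minimality of the frame gives $K\cdot Z\geq0$, where $K$ is the canonical class. The even number $Z^2+K\cdot Z$ is then nonnegative. This contradicts Proposition \ref{facts}(b), since $Z$ lies in a fiber of $v$.
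\end{proof}

\begin{proposition}\label{sequence}
The members of the mutation sequences are exactly the charts of the minimal frames in which $R\neq\emptyset$ and $L$ contains no branching vertex. Each sequence is finite.
\end{proposition}
\begin{proof}
A minimal frame with $L=\emptyset$ is a standard completion for $u$. Its chart is initial, by (\ref{torus}) and because $\deg P\geq2$. Conversely, let $(x,z)$ be an initial chart. A standard completion for $x$ is a minimal frame with a chart $(x,z_0)$, and $z=\mu z_0+r(x)$. The proper map $(x,z):X\setminus(C\cup C')\to\C^2$ is an isomorphism over the complement of a finite set. Gluing in the two lines at infinity of $\P^1\times\P^1$ gives a minimal frame with chart $(x,z)$.

By Lemma \ref{mutation}, a sequence continues exactly when $R_1$ has degree $2$. The next member is then the chart of the minimal frame $X^+$, in which $L,R$ are replaced by $L\cup C$, $R\setminus R_1$. This proves finiteness. If $L$ is nonempty and has no branching vertex, the mirror operation shortens $L$ and is inverse to a mutation. Repeating it leads back to $L=\emptyset$.
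\end{proof}

In particular, the first equality in (\ref{torus}) holds for every distinguished chart.

\begin{lemma}\label{contract}
Let $X$ be a frame with $R_1^2=-1$. Then $R_1$ has degree at most $2$. There is $\beta\in\C$, equal to $0$ if $L\neq\emptyset$, such that $(u,(v-\beta)/u)$ is the chart of a frame. Its graph is obtained by omitting $R_1$ and raising by one the weights of $L_1$ and of the neighbor of $R_1$ in $R$, when these exist.
\end{lemma}
\begin{proof}
The curve $R_1$ has multiplicity one in its fiber of $u$, which bounds its degree. In passing from $\P^1\times\P^1$ to the resolution of $X$, the line $u=0$ is blown up exactly once, at a point $(0,\beta)$. If $L\neq\emptyset$, then $\beta=0$ because $L_1$ and $R_1$ are disjoint. Blow up $C\cap C'$, with exceptional curve $E$. Now $u$ has polar divisor $C+E$, while $(v-\beta)/u$ has polar divisor $C'+R_1$ and vanishes on $L\cup C$. Contracting $C$ and $R_1$ gives the required frame, with $0$-curves $E$ and $C'$.
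\end{proof}

\section{$\C^*$-fibrations on $\C$-fibered surfaces}
Let $f$ be a $\C^*$-fibration, and let $Y$ be a completion on which it extends to a morphism. The boundary is a tree of rational curves. It contains the fiber over $\infty$ and no other whole fiber. Its horizontal part consists of two sections or of one double-section. We consider $f$ up to affine maps of $\C$.

\begin{proposition}\label{two}
If there are two sections, then either $f=v$ for a member $(u,v)$ of a mutation sequence, or $f=u^mv^n$ for a distinguished chart and coprime $m,n\geq1$. Moreover, we can arrange that $f^{-1}(0)$ is degenerate.
\end{proposition}
\begin{proof}
Let $H_1,H_2$ be the sections. Successively contract the $(-1)$-curves of $D$ in the finite fibers; they have degree at most $2$ by Proposition \ref{facts}(b). Contract the fiber over $\infty$ to a $0$-curve $C'$. If the sections now meet on $C'$, separate them by elementary transformations at the common point. All boundary curves other than $H_1,C',H_2$ then have weight at most $-2$.

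Every branching vertex is rigid, since one of its branches contains $C'$ and the others are minimal. If both branches at $C'$ contained branching vertices, the nearest one on each side would contradict Lemma \ref{rigid}(3). So assume that the branch of $H_1$ contains none. Elementary transformations at $C'$ make $C=H_1$ a $0$-curve. We get a frame with $f=v$, in which $L$ has no branching vertex and only $R_1=H_2$ can have weight $-1$.

If this frame is minimal, Proposition \ref{sequence} applies. When $L\neq\emptyset$, the fiber $v=0$ is degenerate by Proposition \ref{facts}(c). When $L=\emptyset$, add a constant to $v$ so that it vanishes on a component of $S\cap\{u=0\}$. Its zero fiber is then reducible.

Otherwise apply Lemma \ref{contract}, after adding a constant to $f$ to make $\beta=0$. In the new chart $f=uv$. Continue with that lemma or its mirror image until the frame is minimal. This is possible because at each stage only $L_1$ and $R_1$ can have weight $-1$, and the number of vertices drops. As long as $L$ and $R$ are both nonempty, each step substitutes $uv$ for $v$ or for $u$. So $f$ remains a monomial with coprime positive exponents. If both are nonempty at the end, Proposition \ref{sequence} shows that the final chart is distinguished.

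If not, let $(u,v)$ be the first chart reached for which one of $L,R$ is empty. Exchanging the sides, assume $L=\emptyset$. All later steps substitute $uv+\beta$ for $v$, and they end in an initial chart $(x,z)$. Thus $(u,v)=(x,x^lz+Q(x))$ with $\deg Q<l$. Finally, the zero fiber of $u^mv^n$ is degenerate since neither $u$ nor $v$ is a unit.
\end{proof}

\begin{proposition}\label{double}
A $\C^*$-fibration $f$ with a double-section exists if and only if $S$ has a completion with graph $[[-2,n,-2]]$, $n\geq0$, or a standard completion whose graph is a fork. Each such $f$ has one of the following forms, where $\ell,\ell_0,\ell_1$ are polynomials of degree at most one.

(a) Start from a boundary $T_1,E,T_2$ of type $[[-2,n,-2]]$. Blow up a point of $E\setminus(T_1\cup T_2)$ and $n$ successive infinitely near points on $E$. Then $f$ has polar divisor $T_1+2E+T_2$.

(b) The fork branches at $C_1$, and $f=(z^2+\ell_1(x)z+\ell_0(x))/q(x)$. Here $(x,z)$ is a standard pair, and the quadratic $q$ vanishes at the two degenerate values of $x$.

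(c) The fork branches elsewhere, and $f=v^+(v^++\ell(v))/q(v)$. Here $(u,v)$ is the last member of a mutation sequence, and the quadratic $q$ vanishes at the two values $\alpha$ of Lemma \ref{mutation}.
\end{proposition}
\begin{proof}
Contract vertical $(-1)$-vertices of degree at most $2$ until none is left. As $D$ is a tree, the double-section $H$ meets the fiber over $\infty$ once, on a component $E$ of multiplicity two. By Proposition \ref{facts}(b), $E$ is the only $(-1)$-curve of this fiber, and it meets two components $T_1,T_2$ of multiplicity one. If $E$ is contracted, one of them becomes a $(-1)$-curve, hence both do. So the fiber is $T_1+2E+T_2$, of type $[[-2,-1,-2]]$.

Let $\Gamma'$ be the branch at $E$ containing $H$. Suppose it has a branching vertex, and let $V$ be the one nearest to $E$. By Lemma \ref{rigid}(1), first $V$ and then $E$ are rigid. By part (2), $\Gamma'$ is not negative definite, and this contradicts part (3). Thus $\Gamma'$ is a chain $H,H_1,\dots,H_r$ with $H_i^2\leq-2$.

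Suppose $H^2<0$. Successively contract the $(-1)$-curves of $\Gamma'$; each is adjacent to $E$. If anything remained, $E$ would be rigid with three negative definite branches. So nothing remains, and we have (a) with $n=r$.

Suppose $H^2=0$ and $r=0$. An elementary transformation at a point of $H\setminus E$ gives a standard completion $X^+$ with $C_1=E$, whose graph is a fork. Let $v$ and $s$ have polar divisors $C_0$ and $C_1$ on $X^+$.

In the remaining cases, blow up $H^2$ times on $H$, starting at $H\cap H_1$ (at any point of $H\setminus E$ if $r=0$) and continuing at infinitely near points. Call the result $Y$ again. Now $H$ is a $0$-curve of degree $2$, its second neighbor $C$ has negative weight, and the curves beyond $C$ have weight at most $-2$. Elementary transformations at $H$ that make $C^2=0$ give a minimal frame with $R=E\cup T_1\cup T_2$. By Proposition \ref{sequence}, its chart $(u,v)$ ends a mutation sequence whose initial frame is a fork. Take $X^+$ as in Lemma \ref{mutation}, and put $s=v^+$.

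In both of the last two cases, $Y$ arises from $X^+$ by blowing up the point $v=s=\infty$ and contracting the fiber $v=\infty$. So $[1:v:s]$ is a birational morphism $Y\to\P^2$ that pulls the line at infinity back to $E+H$. Let the quadratic $q$ vanish at $v(T_1)$ and $v(T_2)$. The poles of $q(v)f$ are bounded by $2(E+H)$, so it is a polynomial of degree two in $v,s$. The term $s^2$ occurs because the pole along $E$ is double. After an affine change of $f$,
\[q(v)f=s^2+\ell_1(v)s+\ell_0(v).\]
In the last case $f$ is constant on $C$, where $s=0$ and $v$ is nonconstant. Hence $\ell_0=0$, which is (c). In the previous case we get (b), provided $(v,s)$ is a standard pair. The function $s$ is a coordinate on the nondegenerate fibers. If $(s-\beta)/(v-v(T_j))$ were regular on $S$, its polar divisor on $Y$ would be $E+T_j$. This is impossible, as $(E+T_j)\cdot T_j<0$.

For existence, we make $E^2=-1$ while keeping $T_1,T_2$, with exactly one further neighbor of $E$. For a chain this is done in (a). For a fork, move the zeros up to the branching vertex $E$ if $E\neq C_1$, and use elementary transformations at the adjacent $0$-curve. Proposition \ref{facts}(a) gives a fibration whose only horizontal boundary curve is the third neighbor of $E$. This curve is a double-section.
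\end{proof}

\section{$\C$- and $\C^*$-fibrations on Danielewski surfaces}
Let $S=\{h(x)y=p(z)\}$ be as in Theorem \ref{dan}. The pair $(x,z)$ is standard, and the degenerate values of $x$ are the roots of $h$. The substitutions $z\mapsto z+h(x)r(x)$ extend to automorphisms of $S$.

A standard completion is obtained by modifying $\P^1_x\times\P^1_z$ over the points $h=p=0$. A root of $h$ of multiplicity $e$ contributes a $(-k)$-curve adjacent to $C_1$, carrying $k$ chains of $e-1$ curves of weight $-2$. So for $d=1$ the graph is $[[0,0,-k]]$. For $d\geq2$ it has a rigid vertex, and it is a fork exactly when $d=k=2$.

For $d=1$, the automorphism group acts transitively on the $\C$-fibrations \cite{Da}. For $d\geq2$, the only $\C$-fibration is $x$, since a normal affine surface with two different $\C$-fibrations over affine curves has a completion by a chain \cite{Du}. Thus, up to automorphisms and affine changes of the two functions, the standard pairs are $(x,z+r(x))$ with $r\in\C[x]$. Initial charts exist only if $h=x^d$. Then every mutation sequence has one member, because $R_1$ has degree $1$ or $k+1$.

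\subsection{Fibrations with two sections}
Proposition \ref{two} now gives the following.

\begin{proposition}\label{dantwo}
A $\C^*$-fibration with two sections exists only if $h=x^d$. Up to automorphisms it is $x^M(z+\rho(x))^n$, with $M,n,\rho$ as in Theorem \ref{dan}(2).
\end{proposition}

\subsection{Fibrations with a double-section}
\begin{proposition}\label{dandouble}
Up to automorphisms, the $\C^*$-fibrations with a double-section are $x+y+\frac16p''(z)$ for $(d,k)=(1,4)$, and $y$ for $(d,k)=(2,2)$. They have at least two degenerate fibers unless $h=x^2$.
\end{proposition}
\begin{proof}
Let $d=1$, so that Proposition \ref{double}(a) applies. The standard form of $[[-2,n,-2]]$ is $[[0,0,-4]]$ for $n=0$ and $[[0,0,-3,-2,\dots,-2,-3]]$ otherwise. Standard chains are unique up to reversion \cite{FKZ2}, so $n=0$ and $k=4$.

Two elementary transformations at $E$ turn $[[-2,0,-2]]$ into a frame, whose chart we may take to be $(x,z)$. On the completion $[[-2,0,-2]]$ the pole orders of $(x,y,z)$ along $T_1,E,T_2$ are then $(1,-1,0)$, $(2,2,1)$, $(-1,1,0)$. These valuations are monomial in $x,z$. The monomials $x^iz^j$, $y^iz^j$ span $\C[S]$, so $f=\alpha x+\beta y+g(z)$ with $\alpha\beta\neq0$ and $\deg g\leq2$. Rescaling $f$ and using the flow of $\HF$, we get $\alpha=\beta=1$. The fiber $f=\lambda$ is the curve
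\begin{equation}\label{conic}(x-y)^2=(\lambda-g(z))^2-4p(z).\end{equation}
It is isomorphic to $\C^*$ exactly when the right side is a quadratic with distinct roots. Hence $g=\pm\frac16p''$ up to a constant, and $(x,y,f)\mapsto(-x,-y,-f)$ removes the sign. After translations, $p=z^4+p_2z^2+p_1z+p_0$ and $g=2z^2+p_2$. The right side of (\ref{conic}) becomes $-4\lambda z^2-4p_1z+(p_2-\lambda)^2-4p_0$. So the degenerate values are $0$ and the roots of
\[\lambda^3-2p_2\lambda^2+(p_2^2-4p_0)\lambda+p_1^2.\]
One of these roots is nonzero, since $p\neq z^4$.

Let $d\geq2$. Then $d=k=2$, and we may assume $p=z^2-1$ and $h=x^2-\delta$. If $\delta\neq0$, complete the square in Proposition \ref{double}(b) to get $f=((z+r(x))^2-e(x))/h(x)$ with $\deg e\leq2$. Then $f-y=(2rz+r^2+1-e)/h$ is regular. By Lemma \ref{pairs}, $h$ divides $r$ and $e-1$. So $f=y$ up to an automorphism and a constant. The values $0$ and $1/\delta$ of $y$ are degenerate.

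If $\delta=0$, Proposition \ref{double}(c) applies, and we may take $(u,v)=(x,z+\varepsilon x)$. Here $q(v)=v^2-1=xv^+$ and $v^+=xy+2\varepsilon z+\varepsilon^2x$. Regularity of $f=(v^++\ell(v))/x$ forces $\ell(v)=-2\varepsilon v$. Thus $f=y-\varepsilon^2$.
\end{proof}

\section{Proof of the Main Theorem}
We start with a standard extension principle and an observation from \cite{Br}.

\begin{lemma}\label{extend}
A regular vector field $\nu$ on a normal affine surface $S$ is complete if its restriction to a nonempty Zariski open set $U$ is complete.
\end{lemma}
\begin{proof}
For $g\in\C[S]$, the series $\sum_j t^j\nu^j(g)/j!$ converges locally uniformly on $U\times\C$. Choose a finite map $(s_1,s_2):S\to\C^2$ such that some polynomial monic in $s_2$ vanishes on $S\setminus U$. For $r'\gg r$ the compact set $\{|s_1|\leq r,\ |s_2|=r'\}$ lies in $U$. By the maximum principle on the fibers of $s_1$, the series converges locally uniformly on $S\times\C$. Applying this to generators of $\C[S]$ extends the flow to $S\times\C$.
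\end{proof}

\begin{lemma}\label{local}
Let the flow of a complete algebraic field $\nu$ permute the fibers of a surjective $\C$- or $\C^*$-fibration $f$. Then $\nu(f)=\alpha f+\beta$, and this function vanishes on the degenerate fibers. If $t$ is the fiber coordinate of a local trivialization, then $\nu(t)=G(f)t+G_0(f)$, with $G_0=0$ in the case of $\C^*$.
\end{lemma}
\begin{proof}
The induced field on $\C$ is complete, hence affine. If it does not vanish at $\lambda$, the flow identifies the fiber over $\lambda$ with a general one. For small times, the flow maps between general fibers are affine in $t$, and linear in the case of $\C^*$. Differentiating gives the last claim.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Each listed field is complete on an open set: the complement of the degenerate fibers in (1), the torus $uv\neq0$ in (2), and $\Delta(f)\neq0$ in (3). Indeed, the equation for $x$, $u^mv^n$ or $f$ is solved for all times within the base, and the remaining equations are then linear. Lemma \ref{extend} gives completeness on $S$.

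Conversely, let $\nu$ be complete. Either $\nu$ is tangent to a $\C$-fibration, or it is not proportional to the generator of the associated $\C^+$-action and the Fact applies. So $\nu$ preserves a fibration $f$. If $f$ is a $\C$-fibration, Lemmas \ref{local} and \ref{pairs} give (1).

\emph{Two sections.} Write $f=u^mv^n$ as in Proposition \ref{two}, allowing $(m,n)=(0,1)$. The zero fiber is degenerate, so $\nu(f)=ncf$ for some $c\in\C$. Complete $f$ by a monomial $t$ to coordinates on the torus. Lemma \ref{local} gives
\[\nu=c\,v\pa_v+A(f)(nu\pa_u-mv\pa_v)\]
with $A$ a Laurent polynomial. As $f$ divides $\nu(f)$, the field is tangent to every component of $\{f=0\}$. Therefore $\nu(u)/u=nA(f)$ has no pole along these components, and $A$ is a polynomial. This is (2).

\emph{A double-section.} In the proof of Proposition \ref{double} we found a completion in which $E$ is the only vertical $(-1)$-curve of $D$. The rational curve $H$ is ramified over $\infty$ and one finite value, say $0$. Let $\Delta$ be the monic polynomial whose simple roots are the degenerate values of $f$. By Proposition \ref{facts}(c), $\Delta(0)=0$, and the completion is a $\P^1$-bundle over $\{\Delta\neq0\}$.

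After the base change $f=\tau^2$, the curve $H$ splits there into two disjoint sections. So $S\cap\{\Delta(f)\neq0\}$ becomes a trivial $\C^*$-bundle, with fiber coordinate $t$. The covering involution is $(\tau,t)\mapsto(-\tau,r(\tau^2)/t)$ for a unit $r$ of the base. Factoring $r$ into linear factors, we can write $r(\tau^2)=\kappa(\tau)\kappa(-\tau)$ with $\kappa$ a unit. Replacing $t$ by $t/\kappa$ makes $r=1$. The invariant ring is then generated by $f$, $1/\Delta(f)$ and
\[a=\frac{t+t^{-1}}2,\qquad b=\frac{t-t^{-1}}{2\tau},\qquad\text{with } a^2-fb^2=1.\]
By Lemma \ref{local}, $\nu$ lifts to $c\tau\pa_\tau+G(\tau)t\pa_t$, and $c=0$ unless $0$ is the only degenerate value. Invariance under the involution gives $G(\tau)=\tau A(\tau^2)$. In terms of $f,a,b$ this is (3).

Finally, any $f$ as in (3) is a $\C^*$-fibration with a double-section. So the last assertion is Proposition \ref{double}.
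\end{proof}

\begin{remark}
In (2), the curve $\{uv=0\}$ lies in finitely many fibers of $f=u^mv^n$. So $g(f)(nu\pa_u-mv\pa_v)$ is regular for some nonzero polynomial $g$. Regularity of $\nu$ is thus a finite system of linear conditions on $c$ and on $A$ modulo $g$. In particular, every distinguished chart and every pair $(m,n)$ occurs.
\end{remark}

\begin{proof}[Proof of Theorem \ref{dan}]
We apply the preceding proof to the fibrations of Section 4 and test regularity. Suppose that $\nu(x)$ and $\nu(h)/h$ are regular and that $\nu(z)=N\in\C[x,z]$. From $h\nu(y)=p'N-y\nu(h)$, the field is regular exactly when $p'N$ lies in the ideal $(h,p)$ of $\C[x,z]$. Since $h$ or $p$ has only simple roots, this means
\begin{equation}\label{test}N(x,\zeta)\in h\,\C[x]\quad\text{for every root }\zeta\text{ of }p.\end{equation}
If $N$ has degree at most one in $z$, two distinct roots force $h$ to divide $N$. This gives (1).

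For $f$ as in Proposition \ref{dantwo}, we have $\nu=cw\pa_w+A(f)(nx\pa_x-Mw\pa_w)$ in the coordinates $x,w$. So $\nu(z)$ is the function $N$ of (2). Its derivative
\[\pa_zN=c-MA(f)-nA'(f)x^Mw^{n-1}(Mw+nx\rho')\]
is a polynomial, since $M\geq nl$. Thus $N\in\C[x,z]+\C[x^{-1}]$. As $x$ is not a unit, $N$ is regular on $S$ only if it is a polynomial. Hence (\ref{test}) is again the exact condition.

Let $d=1$ and $\rho\in\C[x^{-1}]$. Modulo $x$ we have $\pa_zN\equiv c-MA(0)$, so (\ref{test}) forces $c=MA(0)$. For $l=0$ this suffices. For $l\geq1$, the coefficient of $x^{-l}$ in $N$ also gives $c=(M-nl)A(0)$, so $c=A(0)=0$. Then $N(x,\zeta)$ has order $(M-nl)\operatorname{ord}_0A-l$ at $x=0$, which yields the stated condition.

Finally, let $f$ be as in Proposition \ref{dandouble}. Let $\nu_0$ be $\SF^x-\SF^y-\frac16p'''\HF$ or $\SF^y$, respectively. By Lemma \ref{local}, $\nu(f)=0$ unless $h=x^2$. In that case $\HF$ is complete and preserves $f$, so we may subtract a multiple of it and keep the form (3) of the Main Theorem. Thus assume $\nu(f)=0$.

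The general fiber is the conic (\ref{conic}) or $p(z)=\lambda h(x)$. On it $\nu_0$ is a nonzero affine-linear field, hence a multiple of $t\pa_t$. So $\nu=A(f)\nu_0$ with $A$ rational. The form $dx\wedge dz/h(x)$ is regular and nowhere zero on the smooth locus, and its contraction with $\nu_0$ is $\pm df$. Therefore $\nu$ is regular exactly when $A(f)\,df$ is, that is, when $A$ is a polynomial. This gives (3) and (4). All the listed fields are complete by the Main Theorem.
\end{proof}

The next proposition, together with the Main Theorem and \cite{Br}, covers all normal affine surfaces with a $\C^+$-action.

\begin{proposition}\label{otherbase}
Let $S$ be a normal affine surface with a nontrivial $\C^+$-action whose quotient $S\to\Sigma$ has $\Sigma\not\cong\C$. Let $z$ be a coordinate on the generic fiber. If $S\not\cong\C^*\times\C$, the complete algebraic fields are exactly the regular fields $(Az+B)\pa_z$ with $A,B\in\C(\Sigma)$. On $\C^*_x\times\C_z$ they are, up to automorphisms, $cx\pa_x+(Az+B)\pa_z$ with $A,B\in\C[x^{\pm1}]$, and
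\[(\alpha z+\beta)\pa_z+A(z)x\pa_x,\qquad cz\pa_z+A(x^mz^n)(nx\pa_x-mz\pa_z),\]
with $A\in\C[t]$ and coprime $m\in\Z$, $n\geq2$.
\end{proposition}
\begin{proof}
These fields are complete, as before. A complete field tangent to the fibers over $\Sigma$ is affine in $z$. Let $\nu$ be complete and not tangent to them. Then $\Sigma$ is not hyperbolic, so $\Sigma=\C^*_x$, and the Fact gives a fibration $f$ preserved by $\nu$. If $x$ is constant on its general fibers, then $\nu(x)=cx$ with $c\neq0$. So $x$ has no degenerate fiber over $\C^*$, $S=\C^*\times\C$, and $\nu$ has the first form.

Otherwise $x$ is a nonconstant unit on the general fiber $\C^*$ of $f$. Thus $x=r(f)t^n$, where $t$ is a coordinate on the generic fiber, $r$ is rational and $n\geq1$. On the generic fiber of $x$, the polynomial $f$ is therefore a cyclic covering of degree $n$ with constant branch values. After a translation, $f=\kappa(x)w^n$ for a coordinate $w$ on that fiber; for $n=1$ we take $w=f$. The general fiber of $f$ is irreducible and unramified over $\C^*_x$. So after rescaling $w$ by a function of $x$ we have $\kappa=x^m$, with $m$ prime to $n$.

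By normality $w$ is regular, so $(x,w):S\to\C^*\times\C$ is a birational morphism. Its image contains the general point of every curve, because the general fiber of $f$ meets every fiber of $x$. Hence every regular function on $S$ is regular on $\C^*\times\C$, and the morphism is an isomorphism. Lemma \ref{local} gives the last two forms, the fiber $f=0$ being degenerate when $n\geq2$.
\end{proof}

\end{document}
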